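\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Extensions of partial cyclic orders, positroids and branching boustrophedons}
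\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count total cyclic orders on $\{1,\ldots,n\}$ subject to bounds on the number of turns that each run of consecutive integers makes around the circle. For arbitrary bounds the problem is $\#P$-complete. When the bounds are the ranks of the intervals in a positroid, we solve it in polynomial time by a branching version of the boustrophedon. The method computes the volume, the Ehrhart polynomial and the Tutte polynomial of every positroid in polynomial time. We also show that the $h^*$-polynomial refining this count can have non-real roots, which disproves a conjecture of Ferroni on matroid polytopes.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper describes a large family of constraints on cyclic orders whose solutions can be counted exactly in polynomial time. The family is indexed by positroids, and the method extends to the main enumerative invariants of these matroids.

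For linear orders the picture is classical. Counting the linear extensions of a poset is $\#P$-complete~\cite{BW91}. It becomes easy when only consecutive integers are compared: the answer is then read from a triangular array of partial sums, the boustrophedon~\cite{V79}.

Write $[n]=\{1,\ldots,n\}$. A total cyclic order $Z$ on $[n]$ is an arrangement of $n$ distinct labeled points on an oriented circle, up to continuous deformation. We write $(i,l,j)\in Z$ if one meets $l$ before $j$ when turning from $i$. A partial cyclic order prescribes this relation for only some of the triples. It may have no total extension~\cite{M76}, and deciding whether it has one is NP-complete~\cite{GM77}. Ramassamy~\cite{R18} counted the extensions obtained by prescribing the triples $(i,i+1,i+2)$, and introduced multidimensional boustrophedons for this purpose. Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR20} required longer runs of consecutive integers to appear in order, and expressed the count as the volume of a polytope (see also~\cite{GHMY23}). Parisi, Sherman-Bennett, Tessler and Williams~\cite{PSTW24} obtained such a volume formula when the prescribed triples are the faces of a triangulated polygon.

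A multidimensional boustrophedon needs one dimension for each point that still takes part in a later constraint. It is therefore efficient only when the constraints interact through a bounded number of points. We will remove this restriction for a natural class of constraints, stated in terms of winding numbers. Take labels modulo $n$. For $i<j<i+n$, let $\omega_Z(i,j)$ be the number of turns made by the closed tour
\[
i\to i+1\to\cdots\to j\to i,
\]
each step going in the positive direction. Let $\omega_Z$ be the number of turns of the tour $1\to2\to\cdots\to n\to1$. For example, $\omega_Z(i,i+2)$ equals $1$ if $(i,i+1,i+2)\in Z$ and $2$ otherwise. Since $\omega_Z(i,j)+\omega_Z(j,i+n)=\omega_Z+1$, upper bounds can also express lower bounds once $\omega_Z$ is fixed.

\begin{definition}
\label{def:main}
A \emph{bounded affine permutation} of period $n$ is a bijection $f:\Z\to\Z$ such that $f(i+n)=f(i)+n$ and $i\leq f(i)\leq i+n$ for all $i$. For $i<j\leq i+n$, set
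\[
r_f(i,j):=\#\left\{e \mid i\leq e<j \text{ and } f^{-1}(e)<i\right\}.
\]
The number $k:=r_f(i,i+n)$ does not depend on $i$. We denote by $\calP_f$ the set of total cyclic orders $Z$ on $[n]$ such that $\omega_Z=k$ and $\omega_Z(i,j)\leq r_f(i,j)$ whenever $i<j<i+n$.
\end{definition}

There are more than $n!$ bounded affine permutations of period $n$, and they are in bijection with the positroids on $[n]$. For $f(i)=i+k$, the number $\#\calP_f$ is an Eulerian number. By~\cite{PSTW24}, the extensions attached to any triangulated polygon form a set $\calP_f$, provided the points are numbered along the boundary. This covers the sets $\calP_w$ of~\cite{R18}, hence the Euler numbers. In general, however, $\calP_f$ is cut out by up to quadratically many constraints, which cross each other.

Our main result is that $\#\calP_f$, as well as the Ehrhart and Tutte polynomials of the positroid, can be computed in time polynomial in $n$. We split $\calP_f$ into the extension sets of triangulated polygons. There may be exponentially many of these, but we show that they are characterized by a condition on adjacent triangles, so that one recursion handles all of them at once.

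\subsection*{Outline of the paper}

Section~\ref{sec:results} relates $\calP_f$ to positroids and states the main results. Section~\ref{sec:boustrophedon} describes the decomposition of $\calP_f$ and the recursion. The decomposition is established in Section~\ref{sec:proof1}, and the complexity results are proved in Section~\ref{sec:proof2}. Section~\ref{sec:proof3} treats the roots of the $h^*$-polynomial. In Section~\ref{sec:conjecture} we propose a conjecture on a family that our method does not reach.

\section{Enumeration of \texorpdfstring{$\calP_f$}{Pf} and relation with positroids}
\label{sec:results}

\subsection{Positroid polytopes}
\label{subsec:positroids}

A \emph{positroid} of rank $k$ on $[n]$ is the matroid of a real $k\times n$ matrix of rank $k$ whose maximal minors are nonnegative~\cite{P06}. Coordinates on $\R^n$ are indexed modulo $n$, the standard basis vectors are denoted by $\epsilon_e$, and we write $x[i,j):=x_i+\cdots+x_{j-1}$. Let $H$ be the hyperplane $x_1+\cdots+x_n=k$ and set
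\begin{equation}
\label{eq:polytope}
\Gamma_f:=\left\{x\in H \mid x[i,j)\leq r_f(i,j)\text{ whenever } i<j<i+n\right\}.
\end{equation}
We use the following known facts~\cite{P06,Oh11,KLS13,ARW16}. The polytope $\Gamma_f$ is the convex hull of the indicator vectors of the bases of a positroid $M_f$. Every positroid is $M_f$ for a unique $f$. Restrictions of positroids are positroids for the induced order. Finally, $\Gamma_f$ has dimension $n-1$ exactly when $M_f$ is connected.

For $m\in\Z$, define $v_m\in\{0,1\}^n$ by declaring, for $m\leq e<m+n$, that its coordinate $e$ equals $1$ if and only if $f^{-1}(e)<m$. These vectors form the Grassmann necklace of $M_f$. They satisfy
\begin{equation}
\label{eq:necklace}
v_{m+1}=v_m-\epsilon_m+\epsilon_{f(m)},\qquad r_f(i,j)=v_i[i,j).
\end{equation}

Call $x\in H$ \emph{generic} if $x[i,j)\notin\Z$ whenever $i<j<i+n$. Realize a total cyclic order $Z$ on a circle of length $1$, and let $x_e\in(0,1)$ be the length of the arc from $e$ to $e+1$. Then
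\begin{equation}
\label{eq:winding}
\omega_Z=x_1+\cdots+x_n,\qquad \omega_Z(i,j)=\lceil x[i,j)\rceil .
\end{equation}
The vectors $x$ obtained from a given $Z$ fill an open unimodular simplex. Hence $\#\calP_f=(n-1)!\vol(\Gamma_f)$, where the volume is taken in the coordinates $x_1,\ldots,x_{n-1}$. This is the alcove triangulation of~\cite{LP07}.

The \emph{Ehrhart polynomial} of $\Gamma_f$ is $L_f(N):=\#(N\Gamma_f\cap\Z^n)$. The \emph{Tutte polynomial} of $M_f$ is
\[
\sum_{U\subset[n]}(X-1)^{k-\rk U}(Y-1)^{\#U-\rk U},\qquad\text{where}\quad \rk U=\max_{x\in\Gamma_f}\sum_{e\in U}x_e .
\]

\subsection{Complexity of the enumeration}

\begin{theorem}
\label{thm:main}
Given a bounded affine permutation $f$ of period $n$, each of the following can be computed in deterministic time polynomial in $n$:
\begin{enumerate}[(i)]
\item the number $\#\calP_f$, that is, the normalized volume of $\Gamma_f$;
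\item the Ehrhart polynomial of $\Gamma_f$;
\item an arithmetic circuit of size $O(n^7)$, using only additions and multiplications, for the polynomial $\sum_B\prod_{e\in B}z_e$, where $B$ runs over the bases of $M_f$;
\item the Tutte polynomial of $M_f$.
\end{enumerate}
\end{theorem}

Polynomial algorithms for the Tutte polynomial were known for two subclasses of positroids, the lattice path matroids~\cite{BMN03} and the multi-path matroids~\cite{BG07}. They were also known for matroids of bounded branch-width represented over a fixed finite field~\cite{H06}. In contrast, counting the bases of a transversal matroid is $\#P$-complete~\cite{CPV95}. The formulas of~\cite{LP07,PSTW24,J24} for volumes and Ehrhart polynomials of positroids involve exponentially many terms. Li and Shao~\cite{LS26} recently proved that $L_f$ has positive coefficients. We know of no earlier polynomial algorithm for general positroids for any item of Theorem~\ref{thm:main}, or even for the number of bases.

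Some hypothesis on the bounds is needed, as a short reduction from~\cite{BW91} shows.

\begin{theorem}
\label{thm:hard}
Given $n$, $k$ and arbitrary integers $r(i,j)$ for $1\leq i\leq n$ and $i<j<i+n$, it is $\#P$-complete to count the total cyclic orders $Z$ on $[n]$ with $\omega_Z=k$ and $\omega_Z(i,j)\leq r(i,j)$ for all $i,j$.
\end{theorem}

\subsection{Roots of the refined enumeration}

When $M_f$ is connected, the \emph{$h^*$-polynomial} of $\Gamma_f$ is
\[
h^*(z):=(1-z)^n\sum_{N\geq0}L_f(N)z^N .
\]
It has nonnegative coefficients~\cite{S80}, and $h^*(1)=\#\calP_f$. Ferroni~\cite{F22} conjectured that the $h^*$-polynomial of every matroid base polytope has only real roots. This is known for sparse paving matroids of rank two~\cite{FJS22} and for the polytopes counted by the Euler numbers; see~\cite{CF26} for references and further cases. The conjecture fails already for positroids of rank two.

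\begin{theorem}
\label{thm:roots}
Let $M$ be the positroid represented by the $2\times5p$ matrix whose columns are $4p$ copies of $(1,0)$, followed by $(1,1),\ldots,(1,p)$. For all sufficiently large $p$, the $h^*$-polynomial of its base polytope has a non-real root.
\end{theorem}

The weaker conjecture of~\cite{DHK09}, that these polynomials are unimodal, is not affected.

\section{Decomposition of \texorpdfstring{$\calP_f$}{Pf} and branching boustrophedons}
\label{sec:boustrophedon}

Throughout this section and the next, $n\geq3$ and $f$ is fixed.

\subsection{A family of triangles}
\label{subsec:triangles}

Call an integer $i$ a \emph{loop} if $f(i)=i$, a \emph{coloop} if $f(i)=i+n$, and \emph{mobile} otherwise. The map $f$ permutes the mobile integers. Suppose that there is one. By periodicity $f$ is not decreasing on the mobile integers. So we may choose mobile integers $a<b$, with no mobile integer between them, such that $A:=f(a)$ is less than $B:=f(b)$. Since $A$ and $B$ are mobile, with $a<A$ and $B<b+n$, we have
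\begin{equation}
\label{eq:abAB}
a<b\leq A<B\leq a+n .
\end{equation}
Let $f'$ be obtained from $f$ by exchanging the values at $a+\ell n$ and $b+\ell n$ for all $\ell\in\Z$. By~\eqref{eq:abAB}, it is a bounded affine permutation. Its necklace is that of $f$, except that the common value $u$ of $v_{a+1},\ldots,v_b$ is replaced by $u'$, where
\[
u=v_a-\epsilon_a+\epsilon_A,\qquad u'=v_a-\epsilon_a+\epsilon_B .
\]
We record the two triples
\begin{equation}
\label{eq:triples}
(v_a,u,u')\quad\text{and}\quad(u',u,v_{b+1}).
\end{equation}
We then repeat this step with $f'$ in place of $f$, until no mobile integer is left.

Let $\calT$ be the set of triangles spanned by the recorded triples that have three distinct entries. Each $\tau\in\calT$ has vertices $w+\sigma\epsilon_{e_1}$, $w+\sigma\epsilon_{e_2}$, $w+\sigma\epsilon_{e_3}$, for some integer vector $w$, some sign $\sigma$ and three distinct coordinates $e_1,e_2,e_3$. We call $\sigma$ the \emph{sign} of $\tau$, and $e_1,e_2,e_3$ its \emph{free coordinates}. For $i<j$, set
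\[
d_\tau(i,j):=\lfloor x[i,j)\rfloor\quad\text{for any $x$ in the relative interior of }\tau .
\]

Two points $x,x'\in H$ are \emph{weakly separated} if there are no $e_1<e_2<e_3<e_4<e_1+n$ such that $x-x'$ is positive at $e_1,e_3$ and negative at $e_2,e_4$.

\begin{lemma}
\label{lem:triangles}
The process stops after at most $n^2$ steps. The triangles of $\calT$ are contained in $\Gamma_f$, and any two points of their union are weakly separated.
\end{lemma}

The process is a bridge decomposition of a plabic graph~\cite{P06}, and $\calT$ is a triangulated plabic tiling~\cite{OPS15}, also called a membrane~\cite{LP24}. Weak separation of the vertices is part of~\cite{OPS15}. We need it for all points, and give a direct proof in Subsection~\ref{subsec:prooftriangles}.

\subsection{Schemes}

\begin{definition}
\label{def:scheme}
A \emph{piece} is a tuple $t=(i,l,j;\tau)$ with $1\leq i<l<j\leq n$ and $\tau\in\calT$, such that each of the intervals $[i,l)$, $[l,j)$, $[j,i+n)$ contains exactly one free coordinate of $\tau$. Its \emph{vertices} are $i,l,j$ and its \emph{label} is $\tau$. It has three \emph{sides}: the \emph{base} $(i,j)$ and the \emph{lower sides} $(i,l)$ and $(l,j)$.

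Let $(i,j)$ be a lower side of a piece with label $\tau$, and let $e$ be the free coordinate of $\tau$ in $[i,j)$. A piece $(i,m,j;\tau')$ is \emph{compatible with} $(\tau,i,j)$ if $d_{\tau'}(i,j)=d_\tau(i,j)$ and
\begin{equation}
\label{eq:compatible}
\begin{cases}
d_{\tau'}(i,m)<d_\tau(i,m)&\text{if } m\leq e,\\
d_{\tau'}(m,j)\geq d_\tau(m,j)&\text{if } m>e.
\end{cases}
\end{equation}

A \emph{scheme} rooted at a piece $t$ with label $\tau$ consists of $t$ and, for each lower side $(i,j)$ of $t$ with $j-i\geq2$, a scheme rooted at a piece compatible with $(\tau,i,j)$. It is \emph{complete} if the base of $t$ is $(1,n)$.
\end{definition}

The pieces of a complete scheme $S$ triangulate a convex polygon with vertices $1,\ldots,n$. Each side $(i,j)$ of $S$ carries a well-defined integer $d_S(i,j):=d_\tau(i,j)$, where $\tau$ is the label of any piece having that side.

\begin{theorem}
\label{thm:tiling}
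A generic point $x\in H$ lies in $\Gamma_f$ if and only if there is a complete scheme $S$ such that
\begin{equation}
\label{eq:cell}
\lfloor x[i,j)\rfloor=d_S(i,j)\quad\text{for every side $(i,j)$ of } S.
\end{equation}
This scheme is then unique.
\end{theorem}

Say that a cyclic order $Z$ \emph{extends} a scheme if, for each of its pieces $(i,l,j;\tau)$, we have $(i,l,j)\in Z$ when $\tau$ has sign $+$, and $(j,l,i)\in Z$ when $\tau$ has sign $-$.

\begin{corollary}
\label{cor:union}
The set $\calP_f$ is the disjoint union, over the complete schemes $S$, of the sets of total cyclic orders on $[n]$ extending $S$.
\end{corollary}

Tilings by cells of the form~\eqref{eq:cell} are studied in~\cite{LPW23,SW21,PSTW24}, and Early~\cite{E22} showed that weakly separated collections induce matroid subdivisions. The point of Theorem~\ref{thm:tiling} is that the cells which occur are recognized by the local rule~\eqref{eq:compatible}, from a list of only $O(n^5)$ pieces.

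For example, take $n=4$ and $f(i)=i+2$, and write $12$ for $\epsilon_1+\epsilon_2$, and so on. The successive choices $(a,b)=(1,2),(2,3),(1,2),(2,4)$ give the triangles
\[
\tau_1=\{12,23,24\},\quad\tau_2=\{23,24,34\},\quad\tau_3=\{14,24,34\},\quad\tau_4=\{12,14,24\},
\]
of signs $+,-,+,-$. The complete schemes are $\{(1,2,4;\tau_1),(2,3,4;\tau_2)\}$ and $\{(1,2,4;\tau_4),(2,3,4;\tau_3)\}$. Each has two extensions, which gives the Eulerian number $4$.

\subsection{The recursion}

We attach an array $E_t$ to each piece $t$, and an array $G_{\tau,i,j}$ to each lower side $(i,j)$ of a piece with label $\tau$. They are defined by induction on the length of the sides. First set
\begin{equation}
\label{eq:recG}
G_{\tau,i,j}(c):=
\begin{cases}
\ind_{c=0}&\text{if } j=i+1,\\
\sum_{t'\text{ compatible with }(\tau,i,j)}E_{t'}(c)&\text{otherwise.}
\end{cases}
\end{equation}
For $t=(i,l,j;\tau)$, let $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ run over the triples of nonnegative integers with sums $l-i-1$ and $j-l-1$ respectively. Put $\Lambda:=\prod_{s=1}^3\binom{p_s+q_s}{p_s}$ and set
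\begin{align}
E_t(c)&:=\sum_{p_1+q_1+p_2+q_2+1=c}\Lambda\,G_{\tau,i,l}(p_1)\,G_{\tau,l,j}(q_2)&&\text{if $\tau$ has sign }+,\label{eq:recplus}\\
E_t(c)&:=\sum_{p_1+q_1=c}\Lambda\,G_{\tau,i,l}(p_1+p_2)\,G_{\tau,l,j}(q_3+q_1)&&\text{if $\tau$ has sign }-.\label{eq:recminus}
\end{align}

\begin{theorem}
\label{thm:recursion}
We have $\#\calP_f=\sum_t\sum_cE_t(c)$, where $t$ runs over the pieces with base $(1,n)$.
\end{theorem}

\begin{remark}
When $j=l+1$, formulas~\eqref{eq:recplus} and~\eqref{eq:recminus} take the partial sums of a single array, from the left or from the right. This is one step of the classical boustrophedon.
\end{remark}

\section{Proof of Theorem~\ref{thm:tiling}}
\label{sec:proof1}

\subsection{Proof idea}

Think of the partial sums of $x$ as heights above the vertices of a convex polygon. The points of the triangles of $\calT$ give other such height functions. By weak separation, two of these cross at most twice around the polygon, like two affine functions. We let them play the role of planes and form the upper convex hull of $x$. For $x\in\Gamma_f$, its faces triangulate the polygon. Conversely, a triangulation that is concave across each diagonal is globally concave, and this forces $x\in\Gamma_f$. The last step is an analogue of the local criterion for Delaunay triangulations~\cite{L77}. The picture is also close to that of Voronoi diagrams in planar graphs with all sites on one face~\cite{C19}.

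\subsection{Proof of Lemma~\ref{lem:triangles}}
\label{subsec:prooftriangles}

Call a pair of integers $(e,g)$ \emph{nested} for $f$ if $e<g$ and $f^{-1}(g)<f^{-1}(e)$. This forces $g<e+n$. Say that $x\in[0,1]^n\cap H$ \emph{respects} $f$ if $x_e=0$ at every loop, $x_e=1$ at every coloop, and
\[
x_e=0\quad\text{or}\quad x_g=1\qquad\text{for every nested pair }(e,g).
\]
Consider one step $f\to f'$.

\emph{Number of steps.} Among the mobile integers, the step changes the relative order of the preimages only for the pairs $(A+\ell n,B+\ell n)$, and these become nested. Loops and coloops of $f$ remain so for $f'$. Hence the number of non-nested mobile pairs $(e,g)$ with $1\leq e\leq n$ and $e<g<e+n$ strictly decreases. There are at most $n^2$ steps.

\emph{A point respecting $f'$ respects $f$.} Let $(e,g)$ be nested for $f$. Then $e$ is not a coloop and $g$ is not a loop. If $e$ is a loop or $g$ is a coloop, there is nothing to prove. Otherwise both are mobile, and the pair is still nested for $f'$.

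\emph{The convex hulls of the triples~\eqref{eq:triples} respect $f$.} Let $(e,g)$ be nested, and suppose that the coordinate $e$ of $v_m$ is $1$. After shifting $m$ by a multiple of $n$ we have $f^{-1}(e)<m\leq e$. Then $f^{-1}(g)<m\leq g$, so the coordinate $g$ is $1$ as well. Thus every $v_m$ respects $f$. Likewise $u'$ respects $f'$, hence $f$. Now suppose that a convex combination of a triple had $x_e>0$ and $x_g<1$. Then one entry of the triple would have both coordinates equal to $1$, and another would have both equal to $0$. This is impossible, since two distinct entries differ by a vector $\epsilon_s-\epsilon_{s'}$.

\emph{A point $x$ respecting $f$ lies in $\Gamma_f$.} Fix $i$. Suppose that $i\leq e<g<i+n$, and that $x-v_i$ is positive at $e$ and negative at $g$. Then $v_i$ equals $0$ at $e$ and $1$ at $g$, so $f^{-1}(g)<i\leq f^{-1}(e)$. The pair $(e,g)$ is nested, while $x_e>0$ and $x_g<1$, a contradiction. So on $[i,i+n)$ the negative entries of $x-v_i$ precede the positive ones. Their sum is zero, whence $x[i,j)\leq v_i[i,j)=r_f(i,j)$.

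These three statements show that all triangles of $\calT$ lie in $\Gamma_f$.

\emph{Weak separation.} The convex hulls of the two triples~\eqref{eq:triples} consist of the points
\begin{equation}
\label{eq:rhombus}
x=v_a-\min(\gamma+\delta,1)\,\epsilon_a-\max(\gamma+\delta-1,0)\,\epsilon_b+\gamma\epsilon_A+\delta\epsilon_B,
\end{equation}
for $0\leq\gamma,\delta\leq1$. The difference of two such points is supported on $a,b,A,B$. If these four coordinates are distinct, they are in this cyclic order, and the entries at $a$ and $b$ do not have opposite signs. So the two points are weakly separated.

It remains to compare a point $x$ as in~\eqref{eq:rhombus} with a point $x'$ from a later step. Such a point respects $f'$. Let $c=a$ if $\gamma+\delta\leq1$, and $c=b$ otherwise. For every mobile $e$ with $c<e<c+n$,
\[
x_e=1,\ \gamma,\ \delta,\ 0\qquad\text{according as $f^{-1}(e)$ is $<a$, $=a$, $=b$, $>b$.}
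\]
This is immediate for $e<a+n$. The only other case is $c=b$ and $e=a+n$. There $f^{-1}(e)\geq b$ and $x_e=\delta\,\ind_{B=a+n}$, so the formula holds too.

Suppose that $c<e<g<c+n$, with $x'_e>x_e$ and $x'_g<x_g$. Both $e$ and $g$ are mobile, because $x$ and $x'$ agree at loops and coloops. From $x_e<1$ and $x_g>0$ we get $f^{-1}(e)\geq a$ and $f^{-1}(g)\leq b$. So either $(e,g)$ is nested for $f$, or $(e,g)=(A,B)$, which is nested for $f'$. In both cases $x'_e=0$ or $x'_g=1$, a contradiction. Hence on $(c,c+n)$ the negative entries of $x'-x$ precede the positive ones. Whatever the sign at $c$, the two points are weakly separated. \qed

\subsection{Profiles}

A \emph{profile} of $x\in H$ is a function $y:\Z\to\R$ with $y(j)-y(i)=x[i,j)$ for all $i<j$. It is unique up to an additive constant. The difference of any two profiles is $n$-periodic, and we view it as a function on the vertices of the polygon.

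Let $\tau\in\calT$. Cutting the boundary of the polygon between $e$ and $e+1$, for each free coordinate $e$, splits its vertices into three arcs. Moving a unit of mass from a free coordinate to the next one lowers the profile by $1$ on the arc between them. So the arcs can be numbered $J_1,J_2,J_3$ in such a way that the vertices of $\tau$ have integer profiles
\begin{equation}
\label{eq:vertices}
\psi,\qquad\psi-\ind_{J_1},\qquad\psi-\ind_{J_1}-\ind_{J_2}.
\end{equation}
The profiles of the points in the relative interior of $\tau$ are then exactly the functions
\begin{equation}
\label{eq:interior}
\psi+\mu_1\ind_{J_1}+\mu_2\ind_{J_2}+\mu_3\ind_{J_3}\qquad\text{with}\quad\mu_1<\mu_2<\mu_3<\mu_1+1 .
\end{equation}
A triple of vertices of the polygon forms a piece with label $\tau$ if and only if it meets all three arcs.

From now on, fix a generic $x\in H$ and a profile $y$ of $x$. Say that a piece $t$ with label $\tau$ \emph{fits} if $\lfloor x[i,j)\rfloor=d_\tau(i,j)$ for each of its three sides $(i,j)$. Equivalently, some function of the form~\eqref{eq:interior} agrees with $y$ at the three vertices of $t$. This function is unique, and we denote it by $\phi_t$. By genericity, $\phi_t$ differs from $y$ at all the other vertices of the polygon.

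\begin{lemma}
\label{lem:alternate}
Let $t$ and $t'$ be pieces that fit, and let $D=\phi_{t'}-\phi_t$. There are no four distinct vertices of the polygon, in cyclic order, at which $D$ is alternately $\geq0$ and $\leq0$, and such that those where $D$ vanishes are all vertices of $t$.
\end{lemma}

\begin{proof}
The vertices of $t$ lie in distinct arcs, and the conditions in~\eqref{eq:interior} are open. So we can perturb $\phi_t$, among the functions~\eqref{eq:interior}, so that all four inequalities become strict. Then $D$ alternately decreases and increases over four consecutive stretches of the polygon. The two corresponding points of the triangles are not weakly separated, contrary to Lemma~\ref{lem:triangles}.
\end{proof}

We also need to interpret compatibility. Let $t$ be a piece with label $\tau$ and lower side $(i,j)$, let $t'=(i,m,j;\tau')$, and assume that both fit. Then $d_\tau(i,j)=d_{\tau'}(i,j)$. With $e$ as in Definition~\ref{def:scheme}, we have
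\[
\phi_t(m)=
\begin{cases}
y(i)+d_\tau(i,m)&\text{if }m\leq e,\\
y(j)-d_\tau(m,j)&\text{if }m>e.
\end{cases}
\]
Comparing with~\eqref{eq:compatible} gives
\begin{equation}
\label{eq:local}
t'\text{ is compatible with }(\tau,i,j)\iff\phi_t(m)>y(m).
\end{equation}

Call a piece $t$ \emph{supporting} if it fits and $\phi_t\geq y$ everywhere. Theorem~\ref{thm:tiling} will follow from two lemmas.

\begin{lemma}
\label{lem:localglobal}
If a complete scheme satisfies~\eqref{eq:cell}, then all its pieces are supporting and $x\in\Gamma_f$.
\end{lemma}

\begin{lemma}
\label{lem:sperner}
If $x\in\Gamma_f$, then the supporting pieces form a triangulation of the polygon, in which each triangle comes from exactly one supporting piece.
\end{lemma}

Indeed, Lemma~\ref{lem:localglobal} is one direction of the theorem. If $x\in\Gamma_f$, then by Lemma~\ref{lem:sperner} and~\eqref{eq:local} the supporting pieces form a complete scheme satisfying~\eqref{eq:cell}. Any complete scheme satisfying~\eqref{eq:cell} consists of $n-2$ supporting pieces, so it is this one.

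\subsection{Proof of Lemma~\ref{lem:localglobal}}

All pieces of the scheme fit. Let $t$ be one of them, and let $t'=(i,m,j;\tau')$ be the piece attached along a lower side $(i,j)$ of $t$. The function $D=\phi_{t'}-\phi_t$ vanishes at $i$ and $j$, and $D(m)<0$ by~\eqref{eq:local}. If we had $D(q)>0$ for some $q$ between $i$ and $j$, or $D(q)<0$ for some $q$ between $j$ and $i+n$, then the vertices $i,j,m,q$ would contradict Lemma~\ref{lem:alternate}. Therefore
\[
\phi_{t'}\leq\phi_t\ \text{ on }[i,j],\qquad\phi_{t'}\geq\phi_t\ \text{ on }[j,i+n].
\]
In other words, crossing a diagonal in the direction of a vertex $q$ does not increase the value at $q$.

Starting from any piece $t$, we can cross diagonals in the direction of $q$ until we reach a piece having $q$ as a vertex, where the value is $y(q)$. Hence $\phi_t(q)\geq y(q)$, and $t$ is supporting.

Now let $i<j<i+n$, and choose a piece $t$ of the scheme having $i$ as a vertex. Since $\phi_t$ is a profile of a point of $\Gamma_f$,
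\[
x[i,j)=y(j)-y(i)\leq\phi_t(j)-\phi_t(i)\leq r_f(i,j).
\]
Thus $x\in\Gamma_f$. \qed

\subsection{Proof of Lemma~\ref{lem:sperner}}

\emph{Distinct supporting pieces do not overlap.} Let $t$ and $t'$ be supporting, and set $D=\phi_{t'}-\phi_t$.

Suppose that they have the same vertices. Then $D$ vanishes at these three vertices, so Lemma~\ref{lem:alternate} forces it to vanish at any fourth. The two labels thus share a point of their relative interiors. Such a point determines the triangle, since it determines the free coordinates, the sign and all other coordinates. Hence $t=t'$.

Suppose instead that a side of $t$ crosses a side of $t'$. We have $D\geq0$ at the ends of the first side and $D\leq0$ at the ends of the second. If $D$ vanishes at an end of the second, then $\phi_t=y$ there, so this end is a vertex of $t$. This contradicts Lemma~\ref{lem:alternate}. Finally, two distinct triangles inscribed in a convex polygon and having no crossing sides have disjoint interiors.

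\emph{The supporting pieces cover the polygon.} For $v\in\Z^n\cap H$ with profile $\psi_v$, let $W(v)$ be the vertex of the polygon where $y-\psi_v$ is largest. It is unique by genericity. Since $x\in\Gamma_f$, equations~\eqref{eq:polytope} and~\eqref{eq:necklace} give
\begin{equation}
\label{eq:boundary}
W(v_m)=m\quad\text{for all }m .
\end{equ9ation}

We claim that if $W$ takes three distinct values on the vertices of some $\tau\in\calT$, then these values are the vertices of a supporting piece. Use the notation~\eqref{eq:vertices}, and let $\mu_s$ be the maximum of $y-\psi$ on $J_s$, attained at $i_s$. The three values of $W$ are found by locating the largest entry in
\[
(\mu_1,\mu_2,\mu_3),\qquad(\mu_1+1,\mu_2,\mu_3),\qquad(\mu_1+1,\mu_2+1,\mu_3).
\]
They can be distinct only if they are $i_3,i_1,i_2$, in this order. In that case $\mu_1<\mu_2<\mu_3<\mu_1+1$. The function~\eqref{eq:interior} with these parameters is at least $y$ and agrees with $y$ at $i_1,i_2,i_3$. This proves the claim.

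We conclude as in Sperner's lemma. Consider formal sums of oriented edges, with $[v,v']=-[v',v]$ and $[v,v]=0$. The boundaries of the two triples~\eqref{eq:triples} add up to
\[
[v_a,u]+[u,v_{b+1}]-[v_a,u']-[u',v_{b+1}].
\]
This is the cycle $\sum_{m=1}^n[v_m,v_{m+1}]$ of $f$ minus that of $f'$. When no mobile integer is left, all the $v_m$ coincide and the cycle is zero. So the boundaries of all the recorded triples add up to the cycle of the original $f$.

Now apply $W$ to this identity. By~\eqref{eq:boundary}, the cycle becomes the boundary of the polygon. A triple on which $W$ is not injective contributes zero. Let $\xi$ be a point inside the polygon and on none of its diagonals. Comparing winding numbers around $\xi$, we find a recorded triple whose image is a triangle containing $\xi$. By the claim, this triangle comes from a supporting piece. \qed

\section{Proof of the recursion formulas and of the complexity results}
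\label{sec:proof2}

\subsection{Cyclic orders}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Let $Z$ be a total cyclic order and let $x\in(0,1)^n$ be its vector of arc lengths. For $i<l<j$ in $[n]$, the integer
\[
\lfloor x[i,j)\rfloor-\lfloor x[i,l)\rfloor-\lfloor x[l,j)\rfloor
\]
is $0$ if $(i,l,j)\in Z$ and $1$ otherwise. For a piece $(i,l,j;\tau)$, the integer $d_\tau(i,j)-d_\tau(i,l)-d_\tau(l,j)$ is $0$ if $\tau$ has sign $+$ and $1$ otherwise. Moreover, a complete scheme $S$ has $d_S(i,i+1)=0$ and $d_S(1,n)=k-1$, because these sides single out a free coordinate.

By induction on the length of the sides, $Z$ extends $S$ if and only if $x$ satisfies~\eqref{eq:cell}. In that case $\omega_Z=\lceil x[1,n)\rceil=k$, so $x\in H$. By~\eqref{eq:winding}, $Z\in\calP_f$ if and only if $x\in\Gamma_f$, and Theorem~\ref{thm:tiling} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
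We show by induction, for $t=(i,l,j;\tau)$, that $E_t(c)$ counts the pairs $(S,Z)$ of the following kind: $S$ is a scheme rooted at $t$, and $Z$ is a total cyclic order on $\{i,\ldots,j\}$ that extends $S$ and has $c$ points inside the arc from $i$ to $j$.

The points $i,l,j$ cut the circle into three arcs. Number them $1,2,3$, starting from $i$. Let $p_s$ (resp.\ $q_s$) be the number of points in arc $s$ with labels strictly between $i$ and $l$ (resp.\ $l$ and $j$). Given these numbers and the sign of $\tau$, the order $Z$ is determined by its restrictions to $\{i,\ldots,l\}$ and $\{l,\ldots,j\}$, together with a shuffle in each arc. There are $\Lambda$ choices of shuffles.

If the sign is $+$, the first restriction has $p_1$ points inside the arc from $i$ to $l$, the second has $q_2$ points inside the arc from $l$ to $j$, and $c=p_1+q_1+p_2+q_2+1$. If the sign is $-$, the order is $i,j,l$, and these three numbers are $p_1+p_2$, $q_3+q_1$ and $p_1+q_1$. Summing over the schemes attached to the two lower sides gives~\eqref{eq:recplus} and~\eqref{eq:recminus}. Corollary~\ref{cor:union} concludes the proof.
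\end{proof}

We can now prove Theorem~\ref{thm:main}(i). There are $O(n^2)$ triangles, $O(n^5)$ pieces and $O(n^4)$ arrays $G_{\tau,i,j}$. Each sum~\eqref{eq:recG} has $O(n^3)$ terms, and each array $E_t$ costs $O(n^4)$ operations. The total is $O(n^9)$ arithmetic operations. There are at most $(Cn^2)^n$ schemes, for a constant $C$, so all the integers involved have $O(n\log n)$ bits. We have not tried to optimize the exponent.

\subsection{Lattice points}
\label{subsec:lattice}

The quantities in Theorem~\ref{thm:main}(ii)--(iv) are multiplicative over the connected components of $M_f$. The rank function can be evaluated in polynomial time, by linear programming over~\eqref{eq:polytope}. So we can compute the components, and the necklace of each of them. Components with at most two elements are trivial. We may therefore assume that $M_f$ is connected and $n\geq3$.

To handle non-generic points, we make the cells half-open by the standard visibility rule (see~\cite{KV08}). Set
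\[
x^\circ:=\frac1n\sum_{m=1}^nv_m+\frac1{n^2}(1,\ldots,1,1-n).
\]
For $1\leq i<j\leq n$, the maximum and the minimum of $x[i,j)$ on $\Gamma_f$ are attained at $v_i$ and $v_j$. They are distinct integers, since $\Gamma_f$ has dimension $n-1$. The average of the $v_m[i,j)$ is thus a multiple of $1/n$ lying strictly between them. The second term of $x^\circ$ adds $(j-i)/n^2\in(0,1/n)$ to it. Hence $x^\circ$ is a generic point of $\Gamma_f$.

For $d\in\Z$, define
\[
K(i,j,d):=
\begin{cases}
[d,d+1)&\text{if } d+1<x^\circ[i,j),\\
[d,d+1]&\text{if } d<x^\circ[i,j)<d+1,\\
(d,d+1]&\text{if } x^\circ[i,j)<d.
\end{cases}
\]

\begin{lemma}
\label{lem:halfopen}
The polytope $\Gamma_f$ is the disjoint union, over the complete schemes $S$, of the sets
\[
\left\{x\in H\mid x[i,j)\in K(i,j,d_S(i,j))\text{ for every side $(i,j)$ of }S\right\}.
\]
\end{lemma}

\begin{proof}
Let $x\in H$ and $x'=x+\eta(x^\circ-x)$, with $\eta>0$ small. The point $x'$ is generic. It lies in $\Gamma_f$ if and only if $x$ does, because $\Gamma_f$ is closed and convex. Also $\lfloor x'[i,j)\rfloor=d$ if and only if $x[i,j)\in K(i,j,d)$. Apply Theorem~\ref{thm:tiling} to $x'$.
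\end{proof}

Fix an integer $N\geq1$. For integers $s$, and for $t=(i,l,j;\tau)$, define
\begin{align*}
G^N_{\tau,i,i+1}(s)&:=\ind_{s/N\in K(i,i+1,0)}\;z_i^{\,s},\\
G^N_{\tau,i,j}(s)&:=\sum_{t'\text{ compatible with }(\tau,i,j)}E^N_{t'}(s)\qquad(j-i\geq2),\\
E^N_t(s)&:=\ind_{s/N\in K(i,j,d_\tau(i,j))}\sum_{s'}G^N_{\tau,i,l}(s')\,G^N_{\tau,l,j}(s-s').
\end{align*}
By induction, $E^N_t(s)$ is the sum of $z_i^{x_i}\cdots z_{j-1}^{x_{j-1}}$ over the pairs formed by a scheme rooted at $t$ and an integer vector $(x_i,\ldots,x_{j-1})$ of sum $s$ satisfying the dilated constraints of that scheme. Lemma~\ref{lem:halfopen} then gives
\begin{equation}
\label{eq:latticegf}
\sum_{x\in N\Gamma_f\cap\Z^n}z_1^{x_1}\cdots z_n^{x_n}=\sum_{t\text{ with base }(1,n)}\ \sum_sE^N_t(s)\,z_n^{Nk-s}.
\end{equation}

Each array has at most $N+1$ nonzero entries. Setting all $z_e=1$, we obtain $L_f(N)$ in time polynomial in $n$ and $N$. Interpolation at $N=1,\ldots,n$ proves Theorem~\ref{thm:main}(ii). For $N=1$, the left-hand side of~\eqref{eq:latticegf} is the generating polynomial of the bases, and the recursion uses $O(n^7)$ additions and multiplications. This proves~(iii).

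\subsection{The Tutte polynomial}

We use the fact that ranks behave as valuations, as in~\cite{AFR10}. The indicator function of $K(i,j,d)$ is that of $[d,d+1]$, minus that of the missing endpoint if there is one. Expanding these differences in Lemma~\ref{lem:halfopen} gives
\begin{equation}
\label{eq:signed}
\ind_{\Gamma_f}=\sum_{S,\kappa}\sgn(\kappa)\,\ind_{Q(S,\kappa)} .
\end{equation}
Here $\kappa$ assigns to each side $(i,j)$ of the complete scheme $S$ either the closed interval or its missing endpoint. The sign $\sgn(\kappa)$ is $-1$ to the number of endpoints chosen, and
\[
Q(S,\kappa):=\{x\in H\mid x[i,j)\in\kappa(i,j)\text{ for every side $(i,j)$ of }S\}.
\]
This set is bounded, and it is defined by integer bounds on sums of consecutive coordinates. By total unimodularity, it is empty or a lattice polytope.

For $U\subset[n]$, write $x(U)=\sum_{e\in U}x_e$. Multiply~\eqref{eq:signed} by the indicator function of the half-space $x(U)\geq\rho$. Then apply the Euler characteristic, which is linear on indicator functions and equals $1$ on every nonempty polytope. Doing this for all integers $\rho$, we get
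\begin{equation}
\label{eq:rank}
\sum_UX^{\#U}Y^{\rk U}=\sum_{U,S,\kappa}\sgn(\kappa)\,X^{\#U}\,Y^{\max_{Q(S,\kappa)}x(U)},
\end{equation}
where empty polytopes contribute zero. The left-hand side determines the Tutte polynomial.

It remains to evaluate the right-hand side. Given $U$, $S$, $\kappa$ and a side $(i,j)$ of $S$, consider the integer vectors $(x_i,\ldots,x_{j-1})$ of sum $s$ that satisfy the constraints $\kappa$ on all the sides contained in $[i,j]$. Let $g_{i,j}(s)$ be the maximum of $x(U\cap[i,j))$ over these vectors, with the value $-\infty$ if there is none. Thus $g_{i,j}(s)=-\infty$ for $s\notin\kappa(i,j)$. For $s\in\kappa(i,j)$ we have
\begin{equation}
\label{eq:maxplus}
g_{i,i+1}(s)=s\,\ind_{i\in U},\qquad g_{i,j}(s)=\max_{s'}\big(g_{i,l}(s')+g_{l,j}(s-s')\big),
\end{equation}
where $(i,l,j)$ are the vertices of the piece with base $(i,j)$. Since $Q(S,\kappa)$ has integer vertices, the exponent of $Y$ in~\eqref{eq:rank} is
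\begin{equation}
\label{eq:root}
\max_s\big(g_{1,n}(s)+(k-s)\ind_{n\in U}\big).
\end{equation}

The function $g_{i,j}$ is determined by its values at $d_S(i,j)$ and $d_S(i,j)+1$, which lie in $\{-\infty,0,\ldots,n\}$. So the \emph{state} $\big(\#(U\cap[i,j)),\,g_{i,j}\big)$ takes $O(n^3)$ values. For each piece $t$ with base $(i,j)$ and each state, store the signed number of triples producing that state, where a triple consists of a scheme rooted at $t$, a choice of $\kappa$ on its sides, and a subset of $[i,j)$.

These tables are computed in the same order as the arrays $E_t$. On each lower side, we add the tables of the compatible pieces, or use the first formula in~\eqref{eq:maxplus} if the side has length one. We then run over the pairs of states of the two lower sides, and over the at most two choices of $\kappa(i,j)$, and apply the second formula in~\eqref{eq:maxplus}. This takes $O(n^6)$ operations per piece, on integers with $O(n\log n)$ bits. Finally, \eqref{eq:root} gives~\eqref{eq:rank} from the tables of the pieces with base $(1,n)$. This completes the proof of Theorem~\ref{thm:main}. \qed

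\subsection{Proof of Theorem~\ref{thm:hard}}

The problem is clearly in $\#P$. Let $\prec$ be a partial order on $\{u_1,\ldots,u_p\}$. Take $n=2p+1$ and $k=p$, and call the points $1,\ldots,n$
\[
o,u_1,a_1,u_2,a_2,\ldots,u_p,a_p .
\]
Given a cyclic order $Z$ with $\omega_Z=k$, let $y$ be the profile of its arc lengths with $y(o)=0$. By~\eqref{eq:winding}, any inequality $y(v)-y(v')<c$ with $c\in\Z$ is equivalent to an upper bound on one winding number. Indeed, $y(v)-y(v')$ equals $x[v',v)$ if $v'<v$, and $x[v',v+n)-k$ if $v<v'$.

Put $c(u_s)=c(a_s)=s-1$, and impose the following inequalities:
\begin{itemize}
\item $c(v)<y(v)<c(v)+1$ for every $v\neq o$;
\item $y(v)-c(v)<y(v')-c(v')$ when $v\prec v'$, and also when $v$ is some $u_s$ and $v'$ is some $a_{s'}$.
\end{itemize}
All the other bounds are set to $n$. The first family says that $y(v)-c(v)$ is the position of $v$ on the circle, measured from $o$. So a solution, read from $o$, is a linear extension of $\prec$ followed by the points $a_s$ in any order.

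Conversely, in such an arrangement the tour reaches or passes $o$ exactly once after each $a_s$, and at no other step. Hence $\omega_Z=k$ and all the inequalities hold. The count is therefore $p!$ times the number of linear extensions of $\prec$, and the theorem follows from~\cite{BW91}. \qed

\section{Proof of Theorem~\ref{thm:roots}}
\label{sec:proof3}

We write $h^*$ as a linear term plus an oscillating term, and find a range of negative arguments where the linear term dominates. This is in the spirit of Br\"and\'en's counterexample to the Neggers--Stanley conjecture~\cite{B04}.

Let $n=5p$ with $p\geq2$, so that $M$ is connected. Its base polytope is defined by $x\in[0,1]^n$, $x_1+\cdots+x_n=2$ and $x_1+\cdots+x_{4p}\leq1$. Let $\alpha_j$ and $\beta_j$ be the coefficients of $z^j$ in $(1-z)^{-4p}$ and $(1-z)^{-p}$. The Ehrhart polynomial is
\[
L(N)=\sum_{s=0}^N\alpha_{N-s}\,\beta_{N+s}-p\binom{N+n-2}{n-1}.
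\]
Indeed, the sum counts the nonnegative integer vectors of total $2N$ whose first $4p$ entries add up to at most $N$. From these we remove the vectors in which one of the last $p$ entries exceeds $N$; there can be only one such entry. Extracting a constant term, we get for $|z|^{1/2}<R<1$
\begin{equation}
\label{eq:contour}
h^*(z)=-pz+\frac{(1-z)^n}{2\pi\mathrm i}\oint_{|w|=R}\frac{(1-z/w)^{-4p}\,(1-w)^{-p}}{1-z/w^2}\,\frac{dw}{w}.
\end{equation}

Set $g_p(u):=h^*(-u/p)$. For $u\in[1,2]$ and $p$ large, take $z=-u/p$ and $w=2\sqrt{u/p}\,e^{\mathrm i\theta}$. Uniformly in $u$ and $\theta$,
\begin{align*}
-4p\log(1-z/w)&=-2\sqrt{up}\,e^{-\mathrm i\theta}+\tfrac u2e^{-2\mathrm i\theta}+O(p^{-1/2}),\\
-p\log(1-w)&=2\sqrt{up}\,e^{\mathrm i\theta}+2ue^{2\mathrm i\theta}+O(p^{-1/2}).
\end{align*}
Substituting in~\eqref{eq:contour} gives
\[
g_p(u)=u+\frac{e^{5u}}{2\pi}\int_0^{2\pi}e^{4\mathrm i\sqrt{up}\,\sin\theta}\;
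\frac{\exp\left(\frac u2e^{-2\mathrm i\theta}+2ue^{2\mathrm i\theta}\right)}{1+\frac14e^{-2\mathrm i\theta}}\,d\theta+O(p^{-1/2}).
\]
The amplitude is smooth and does not depend on $p$, and the critical points of $\sin\theta$ are nondegenerate. By stationary phase the integral is $O(p^{-1/4})$, uniformly in $u\in[1,2]$. Hence, for $p$ large,
\begin{equation}
\label{eq:bounded}
\tfrac12\leq g_p(u)\leq3\qquad\text{for }1\leq u\leq2 .
\end{equation}

Suppose that all the roots of $g_p$ are real. None of them lies in $[1,2]$, so
\[
g_p\left(\tfrac32+\zeta\right)=g_p\left(\tfrac32\right)\prod_j(1-a_j\zeta)
\]
with real numbers $a_j$ such that $|a_j|<2$. By~\eqref{eq:bounded},
\[
\frac1{36}\leq\frac{g_p(1)\,g_p(2)}{g_p(3/2)^2}=\prod_j\left(1-\frac{a_j^2}4\right)\leq\exp\Big(-\frac14\sum_ja_j^2\Big).
\]
So $\sum_ja_j^2$ is bounded independently of $p$. The function $\log g_p$ is concave and uniformly bounded on $[1,2]$, so its derivative $-\sum_ja_j$ at $3/2$ is bounded as well. For real $a$ we have $|1-a|\leq e^{-a+a^2/2}$. Applying this to each factor with $\zeta=-5/2$, we find that $g_p(-1)$ is bounded independently of $p$.

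On the other hand, $h^*$ has nonnegative coefficients, and its coefficient of $z$ is $L(1)-n=4p^2+\binom p2-5p$. Thus $g_p(-1)=h^*(1/p)\geq4p-5$. This is a contradiction for $p$ large. \qed

\section{A conjecture on consecutive chains}
\label{sec:conjecture}

The run $i,i+1,\ldots,j$ appears in order around the circle exactly when $\omega_Z(i,j)=1$. The families of~\cite{AJR20} impose this on a given set of runs, with no condition on $\omega_Z$. Their polytopes need not be positroid polytopes, so Theorem~\ref{thm:main} does not apply in general. The reduction proving Theorem~\ref{thm:hard} does not apply either, since it uses large winding numbers. For runs of bounded length, multidimensional boustrophedons give a polynomial algorithm. We expect that a restriction of this kind cannot be avoided.

\begin{conjecture}
Given $n$ and a set $I$ of pairs $(i,j)$ with $1\leq i<j\leq n$, it is $\#P$-complete to count the total cyclic orders $Z$ on $[n]$ such that $\omega_Z(i,j)=1$ for all $(i,j)\in I$.
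\end{conjecture}

\end{document}
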